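\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\outdeg}{outdeg}
\DeclareMathOperator{\lvl}{lvl}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\es}{\sim_s}

\begin{document}

\title[Sink independence of the Biggs-Merino polynomial]{A short proof of the sink independence of the Biggs-Merino polynomial}
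\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Biggs-Merino polynomial of a strongly connected digraph records the levels of the recurrent classes of the sandpile model with a sink.
Perrot and Pham conjectured that all sinks give the same polynomial, and Chan proved this through an identity with the sinkless sandpile model.
We give a short proof of the conjecture and of the identity, by showing that the partial sums of the coefficients count the cosets of the Laplacian lattice that contain no stable configuration.
The argument rests on the least action principle and uses no burning test.
\end{abstract}

\maketitle

\section{Introduction}

Why should the recurrent states of a sandpile forget where the sink is?
In this paper we give a short answer that applies to every strongly connected digraph.

In the \emph{abelian sandpile model}~\cite{Dhar90,BL92}, chips sit on the vertices of a digraph $G$, and a vertex holding enough chips may \emph{fire}, passing one chip down each of its outgoing edges.
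If one vertex $s$ is made into a \emph{sink} that absorbs chips, then firing always comes to an end.
The final states that can be reached from everywhere by adding chips are called \emph{recurrent}.

For undirected graphs, Merino L\'opez~\cite{Mer97} confirmed a conjecture of Biggs: counting recurrent configurations by their number of chips gives the Tutte polynomial $\mathcal T(G;1,y)$, up to a power of $y$.
After normalization the count is therefore the same for all sinks.
Perrot and Pham~\cite{PP16} extended this independence to Eulerian digraphs, and T\'othm\'er\'esz~\cite{Tot22} later gave a geometric proof in that case.

On a general digraph even the number of recurrent configurations varies with the sink.
Perrot and Pham proposed to group them into classes and to weigh each class by its heaviest member.
The resulting generating function $\B(G,s;y)$ is the \emph{Biggs-Merino polynomial} (Definition~\ref{d:B}).
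Their conjecture \cite[Conjecture~1]{PP16} was settled by Chan.

\begin{theorem}[{\cite[Theorem~1.1]{Chan18}}]\label{t:independence}
For a strongly connected digraph $G$, all vertices $s$ give the same polynomial $\B(G,s;y)$.
\end{theorem}

Chan deduced this from a stronger statement, the main theorem of his paper.
It involves the generating function $\Rc(G;y)$ of the recurrent classes of the model without a sink (Definition~\ref{d:R}).

\begin{theorem}[{\cite[Theorem~3.7]{Chan18}}]\label{t:identity}
For every vertex $s$ of a strongly connected digraph $G$,
\[ \Rc(G;y)=\frac{\B(G,s;y)}{1-y}. \]
\end{theorem}

The proof in \cite{Chan18}, the only one we know of for general digraphs, compares the two kinds of recurrence directly.
It needs a burning test for the sinkless model, derived from the period lemmas of Bj\"orner and Lov\'asz~\cite{BL92}, and a second burning test for the model with a sink~\cite{Speer93,AB10}.
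It then transfers firing sequences between the models and analyzes a maximal sequence bounded by the primitive period vector.

We compare each kind of recurrence with stability instead.
Allow negative numbers of chips, and call a coset of the Laplacian lattice \emph{halting} if it contains a configuration in which no vertex can fire.
This notion involves no sink.
We show that the coefficient of $y^m$ in $\B(G,s;y)/(1-y)$ is the number of nonhalting cosets with $m$ chips, which proves Theorem~\ref{t:independence} without mentioning sinkless recurrence.
One further lemma gives Theorem~\ref{t:identity}.
The only result we import is the existence and uniqueness of stabilization, which is already needed to define $\B(G,s;y)$.

The lemmas below all have precedents. Our contribution is to prove the two theorems from them alone, and to shorten the key one.
Lemma~\ref{l:action} is the least action principle \cite{FLP10,BL16}.
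Lemma~\ref{l:key} is a form of the theorem of Tran~\cite{Tran14} and of Nguyen and Tran \cite[Theorem~5]{NT17} that a recurrent configuration is a heaviest stable configuration in its sandpile group class.
The proof in \cite{NT17} alternates reverse firing with stabilization and recognizes the limit by a burning test.
We replace that iteration by a single large reverse firing, obtained by a standard device from \cite{HLM08}.
The bijection in Proposition~\ref{p:threshold} is the one underlying an isomorphism of Farrell and Levine~\cite{FL16}, who combined it with least action to characterize the digraphs with a single class.
Lemma~\ref{l:sinkless} is essentially in Hujter and T\'othm\'er\'esz \cite[Section~2.4]{HT19}.
The results of \cite{Chan18} on arborescences and the greedoid polynomial rest on a separate argument, which we do not revisit.

Section~\ref{s:review} recalls the two models, and Section~\ref{s:proof} contains the whole proof.
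Section~\ref{s:effective} restates the outcome in terms of effective divisors, and Section~\ref{s:conclusion} closes with a question.

\section{Review of the two sandpile models}\label{s:review}

Throughout, $G=(V,E)$ is a finite strongly connected digraph, with loops and multiple edges allowed.
Its \emph{Laplacian} acts on $\qq\in\Z^V$ by
\begin{equation}\label{e:laplacian}
(\Delta\qq)(v):=\outdeg(v)\,\qq(v)-\sum_{w\to v}\qq(w),
\end{equation}
where the sum has one term for each edge with target $v$.
We write $\one_v$ for the indicator vector of $v$.
The \emph{level} $\lvl(\xx)$ of a vector $\xx$ is the sum of its entries.
Every vector $\Delta\qq$ has level zero.

\subsection{The model without a sink}

A \emph{configuration} is any vector $\xx\in\Z^V$; negative entries are permitted.
\emph{Firing} $v$ replaces $\xx$ by $\xx-\Delta\one_v$, and is \emph{legal} if $\xx(v)\geq\outdeg(v)$.
Legal firings preserve the level and preserve nonnegativity.
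A configuration with no legal firing is \emph{stable}.
The \emph{odometer} of a firing sequence is the vector $\qq\in\N_0^V$ that counts the firings of each vertex, so the sequence takes $\xx$ to $\xx-\Delta\qq$.
We write $\xx\longrightarrow\xx'$ if a finite, possibly empty, sequence of legal firings takes $\xx$ to $\xx'$.

\begin{definition}[Sinkless recurrence]
A configuration $\xx$ is \emph{sinkless recurrent} if it is nonnegative, it is not stable, and $\xx\longrightarrow\xx'$ implies $\xx'\longrightarrow\xx$.
\end{definition}

\subsection{The model with a sink}

Fix $s\in V$, and write $\widehat\xx$ for the restriction of $\xx\in\Z^V$ to $V\setminus\{s\}$.
A \emph{sink configuration} is a vector in $\N_0^{V\setminus\{s\}}$.
In this model only vertices other than $s$ fire, and chips arriving at $s$ are discarded.

Starting from a sink configuration $\ba$, legal firing always terminates, and the final state $\ba^\circ$ does not depend on the order of the firings \cite[Lemmas~2.2 and~2.4]{HLM08}.
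This state is the \emph{stabilization} of $\ba$, and it satisfies $0\leq\ba^\circ(v)<\outdeg(v)$ for all $v\neq s$.
Extra chips never make a legal firing illegal, so $(\ba+\bb)^\circ=(\ba^\circ+\bb)^\circ$ for all sink configurations $\ba$ and $\bb$.

\begin{definition}[Sink recurrence]
A sink configuration $\cc$ is \emph{sink recurrent} if for every sink configuration $\ba$ there is a sink configuration $\bb$ with $(\ba+\bb)^\circ=\cc$.
\end{definition}

In particular, a sink recurrent $\cc$ satisfies $\cc(v)<\outdeg(v)$ for all $v\neq s$, so there are finitely many of them.

\section{Proof of Theorems~\ref{t:independence} and~\ref{t:identity}}\label{s:proof}

We first define the objects being counted.

\begin{definition}[Linear classes]\label{d:R}
Write $\xx\sim\xx'$ if $\xx-\xx'\in\Delta\Z^V$.
The equivalence classes of $\sim$ on $\Z^V$ are the \emph{linear classes}, and the \emph{level} of a linear class is the common level of its members.
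A linear class is \emph{halting} if it contains a stable configuration.
The coefficient of $y^m$ in the power series $\Rc(G;y)$ is the number of linear classes of level $m$ that contain a sinkless recurrent configuration.
\end{definition}

\begin{definition}[Biggs-Merino polynomial]\label{d:B}
For sink recurrent $\cc$ and $\cc'$, write $\cc\es\cc'$ if $\cc-\cc'=\widehat{\Delta\qq}$ for some $\qq\in\Z^V$.
The equivalence classes $C$ of $\es$ are the \emph{recurrent sink classes}. Set
\[
\lvl(C):=\max_{\cc\in C}\lvl(\cc),
\qquad
\B(G,s;y):=\sum_{C}y^{\lvl(C)+\outdeg(s)}. 
\]
\end{definition}

\begin{lemma}[Least action principle]\label{l:action}
Let $\xx$ be stable and let $\qq\in\N_0^V$.
A legal firing sequence starting at $\xx+\Delta\qq$ fires each vertex $v$ at most $\qq(v)$ times.
\end{lemma}

\begin{proof}
If $\qq(v)=0$, then $(\Delta\qq)(v)\leq0$ by \eqref{e:laplacian}, so $v$ holds at most $\xx(v)<\outdeg(v)$ chips and cannot fire.
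Hence the first vertex $v$ of the sequence has $\qq(v)\geq1$.
Firing it gives $\xx+\Delta(\qq-\one_v)$ with $\qq-\one_v\in\N_0^V$, and we induct on the length of the sequence.
\end{proof}

The next lemma is the key step: a configuration can be made recurrent away from the sink without losing stability at the sink.

\begin{lemma}\label{l:key}
Every configuration $\xx$ satisfies $\xx\sim\xx'$ for some $\xx'$ whose restriction to $V\setminus\{s\}$ is sink recurrent.
If $\xx$ is stable, then $\xx'$ can be taken to be stable.
\end{lemma}

\begin{proof}
Pick a sink configuration $\ba$ with $\ba(v)\geq2\outdeg(v)-\xx(v)$ for all $v\neq s$, and let $\qq$ be the odometer of a sequence that stabilizes it.
Then $\qq(s)=0$ and $\widehat{\Delta\qq}=\ba-\ba^\circ$, so $\zz:=\xx+\Delta\qq$ satisfies
\[ \zz(v)=\xx(v)+\ba(v)-\ba^\circ(v)\geq\outdeg(v)\qquad(v\neq s). \]
It follows that $\widehat\zz^{\,\circ}$ is sink recurrent.
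Indeed, for any sink configuration $\bb$ the vector $\widehat\zz-\bb^\circ$ is nonnegative, and $\bigl(\bb+(\widehat\zz-\bb^\circ)\bigr)^\circ=\widehat\zz^{\,\circ}$.

Starting at $\zz$, carry out the firings that stabilize $\widehat\zz$, but keep the chips that arrive at $s$.
The result $\xx'$ satisfies $\xx'\sim\xx$ and restricts to $\widehat\zz^{\,\circ}$, so no vertex other than $s$ can fire in $\xx'$.
If $\xx$ is stable, then by Lemma~\ref{l:action} no legal sequence starting at $\zz$ fires $s$, because $\qq(s)=0$.
In that case $s$ cannot fire in $\xx'$ either, and $\xx'$ is stable.
\end{proof}

For a sink configuration $\cc$ and $m\in\Z$, let $\cc_m$ be the configuration of level $m$ obtained from $\cc$ by placing $m-\lvl(\cc)$ chips at $s$.

\begin{proposition}\label{p:threshold}
For each $m\in\Z$, the map $\cc\mapsto\cc_m$ induces a bijection from the recurrent sink classes to the linear classes of level $m$.
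The image of $C$ is halting if and only if $m<\lvl(C)+\outdeg(s)$.
\end{proposition}

\begin{proof}
The vectors $\cc_m-\cc'_m$ and $\Delta\qq$ both have level zero, so they are equal as soon as they agree away from $s$.
Thus $\cc\es\cc'$ if and only if $\cc_m\sim\cc'_m$, and the induced map is well defined and injective.
It is surjective by the first part of Lemma~\ref{l:key}.

By the second part of Lemma~\ref{l:key}, the image of $C$ is halting if and only if it contains a stable configuration $\cc_m$ with $\cc$ sink recurrent, and by injectivity such a $\cc$ lies in $C$.
For $\cc\in C$, the configuration $\cc_m$ is stable exactly when $m-\lvl(\cc)<\outdeg(s)$.
This holds for some $\cc\in C$ exactly when $m<\lvl(C)+\outdeg(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:independence}]
The coefficient of $y^m$ in $\B(G,s;y)/(1-y)$ is the number of classes $C$ with $\lvl(C)+\outdeg(s)\leq m$.
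By Proposition~\ref{p:threshold},
\begin{equation}\label{e:main}
\frac{\B(G,s;y)}{1-y}=\sum_{m\geq0}\#\{\text{nonhalting linear classes of level }m\}\;y^m,
\end{equation}
and $s$ does not appear on the right.
\end{proof}

It remains to recognize the right side of \eqref{e:main} as $\Rc(G;y)$.

\begin{lemma}\label{l:sinkless}
A linear class contains a sinkless recurrent configuration if and only if it is nonhalting.
\end{lemma}

\begin{proof}
Let $\zz$ be sinkless recurrent.
We can fire a vertex and then return to $\zz$, which gives a legal loop with odometer $\rr\neq0$ and $\Delta\rr=0$.
By \eqref{e:laplacian}, if $\rr$ vanished at a vertex then it would vanish at all in-neighbors of that vertex, and hence everywhere by strong connectivity.
So all entries of $\rr$ are positive.
Suppose that $\zz=\xx+\Delta\qq$ with $\xx$ stable.
Adding a multiple of $\rr$ to $\qq$, we may assume $\qq\in\N_0^V$.
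Running the loop enough times now contradicts Lemma~\ref{l:action}.

Conversely, take a nonhalting class, and use Lemma~\ref{l:key} to choose a member $\xx$ with $\widehat\xx$ sink recurrent.
As $\xx$ is not stable, we have $\xx(s)\geq\outdeg(s)$, so $\xx$ is nonnegative.
The configurations reachable from $\xx$ by legal firings are nonnegative and lie in the class, so they are finite in number and none is stable.
Among them choose $\zz$ from which the fewest configurations are reachable.
If $\zz\longrightarrow\zz'$, then by minimality $\zz'$ reaches everything that $\zz$ reaches, including $\zz$.
Hence $\zz$ is sinkless recurrent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:identity}]
Combine \eqref{e:main} with Lemma~\ref{l:sinkless}.
\end{proof}

\section{Connections to effective divisors}\label{s:effective}

Let $H(k)$ be the number of linear classes of level $k$ that contain a nonnegative configuration, also called an \emph{effective divisor}.
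Thus $H(k)=0$ for $k<0$.
Put $g:=|E|-|V|+1$.

\begin{corollary}\label{c:effective}
For every vertex $s$,
\[ \B(G,s;y)=\sum_{k\geq0}\bigl(H(k)-H(k-1)\bigr)\,y^{g-k}. \]
\end{corollary}

\begin{proof}
The involution that replaces each entry $\xx(v)$ by $\outdeg(v)-1-\xx(v)$ permutes the linear classes, exchanges stable and nonnegative configurations, and sends level $m$ to level $g-1-m$.
By Proposition~\ref{p:threshold}, exactly $H(g-1-m)$ recurrent sink classes therefore have $\lvl(C)+\outdeg(s)>m$.
Subtract the count for $m=g-k$ from the count for $m=g-k-1$.
\end{proof}

For example, let $G$ have two vertices $u$ and $w$, with four edges from $u$ to $w$ and six edges from $w$ to $u$.
Then $\Delta\Z^V$ is generated by $(2,-2)$, so $H(0)=1$ and $H(k)=2$ for $k\geq1$, and the corollary gives $y^9+y^8$.
Directly, sink $u$ has the recurrent classes $\{0,2,4\}$ and $\{1,3,5\}$, while sink $w$ has $\{0,2\}$ and $\{1,3\}$.
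Adding the outdegree of the sink to the maxima gives $8$ and $9$ in both cases.

\begin{remark}
For undirected graphs, the link between effective classes and $\mathcal T(G;1,y)$ appears in the work of Lorenzini~\cite{Lor12}.
The function $H$ is also the Hilbert function of the quotient by the homogeneous toppling ideal of Perkinson, Perlman and Wilmes~\cite{PPW13}, who relate Hilbert functions to Merino's theorem.
\end{remark}

\section{Concluding remarks}\label{s:conclusion}

Chan \cite[Question~6.1]{Chan18} asks for a description of $\B(G,s;y)$ that avoids the sandpile model.
Corollary~\ref{c:effective} gives one, in the sense that it refers only to the lattice $\Delta\Z^V$ and the number $g$.
For Eulerian digraphs more is true, since the coefficients count arborescences by external activity \cite[Theorem~1.3]{Chan18}.
Our argument does not address the following variant of his question.

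\begin{question}
For a non-Eulerian strongly connected digraph, do the numbers $H(k)-H(k-1)$ count a natural family of subgraphs?
\end{question}

\end{document}
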